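\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
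\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\MaxSpec}{MaxSpec}

\begin{document}

\title{Cayley--Hamilton Poisson orders and their discriminant ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Yakimov defined Poisson trace orders, showed that regular and reduced traces give examples, and left open whether their discriminant ideals $D_\ell$ are Poisson. We prove that every Cayley--Hamilton trace with values in a reduced algebra is compatible with every Poisson order structure, and that reducedness is necessary. The ideals $D_\ell$ of a Poisson trace order are shown to be Poisson over any base ring. We then determine exactly how far $D_\ell$ can be from the modified discriminant ideal $MD_\ell$. The least positive integer that annihilates $MD_\ell/D_\ell$ for all algebras with trace is $\lcm(1,\dots,\ell)$, or twice this number when $\ell+1$ is a power of $2$. In particular, the two ideals coincide in characteristic $0$. Finally, the Brown--Gordon isomorphisms between the fibers over a symplectic core are shown to exist in trace preserving form.
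\end{abstract}

\maketitle

\section{Introduction}

\subsection{Traces, Poisson orders and discriminant ideals}
Let $R$ be an algebra over a commutative ring $\kk$ which is a finite module over a central subalgebra $C$. Two additional structures are widely used to study the fibers $R/\mm R$, $\mm\in\MaxSpec C$.
\smallskip

(1) The first is a \emph{trace} $\tr:R\to C$. The main source of examples is Procesi's class of \emph{Cayley--Hamilton algebras} \cite{P}. For each $\ell\ge1$, a trace gives rise to two ideals of $C$,
\[
D_\ell\subseteq MD_\ell .
\]
The \emph{discriminant ideal} $D_\ell$ \cite{Re} is generated by the $\ell\times\ell$ determinants $\det(\tr(r_ir_j))$, and the \emph{modified discriminant ideal} $MD_\ell$ \cite{CPWZ} by the determinants $\det(\tr(r_is_j))$. They agree when $R$ is free of rank $\ell$ over $C$. Brown and Yakimov \cite[Main Theorem and Theorem 4.1]{BY1} proved that their zero sets agree for representation theoretic and Cayley--Hamilton traces. The ideals themselves have continued to be treated as different invariants, see e.g.\ \cite{BY2,MWY}.
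\smallskip

(2) The second is a \emph{Poisson order} structure \cite{BG}, which consists of a Poisson bracket on $C$ and lifts $\partial_c\in\Der_\kk(R)$ of its Hamiltonian derivations. Using Hamiltonian flows, Brown and Gordon \cite[Theorem 4.2]{BG} proved that, for affine algebras over $\mathbb C$, the fibers over a symplectic core are isomorphic as algebras.
\smallskip

In \cite{BY2}, Brown and Yakimov called $(R,C,\partial,\tr)$ a \emph{Poisson trace order} if $\tr$ commutes with all $\partial_c$. They verified this condition for the regular trace of a free module (see also \cite[Proposition 2.2]{NTY}) and for the reduced trace of a prime algebra with normal center, and they proved a base change theorem. They also showed that the ideals $MD_\ell$ of a Poisson trace order are Poisson. For $D_\ell$ they left this open \cite[\S2.3]{BY2}, and proved, under further hypotheses, that the zero set is a union of symplectic cores.

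\subsection{Statements of main results}
Our first theorem extends the compatibility results of \cite{BY2} from specific traces to all Cayley--Hamilton traces. We say that a trace is \emph{generically a character} if, at each geometric generic point of $\operatorname{Spec}C$, it is an integer combination of irreducible characters (Definition \ref{d:gen}). Regular and reduced traces have this property.

\begin{thmA}
Let $(R,C,\partial)$ be a Poisson order with $C$ reduced, and let $\tr:R\to C$ be a trace. Then $(R,C,\partial,\tr)$ is a Poisson trace order in each of the following cases:
\begin{enumerate}
\item $(R,C,\tr)$ is a Cayley--Hamilton algebra;
\item $\tr$ is generically a character, and either $R$ is semiprime or $C$ has no $\Z$-torsion.
\end{enumerate}
\end{thmA}

No freeness, primeness or normality is assumed. In fact, $\tr$ commutes with every derivation of $R$ that preserves $C$, and we deduce this from a necessary and sufficient condition (Theorem \ref{t:crit}). The hypothesis on $C$ is the exact one. In every degree $d\ge2$, part (1) fails over every nonreduced ring $C$ in which $d!$ is invertible (Example \ref{e:nonred}). Thus the result of \cite{BY2} on regular traces, which holds for nonreduced $C$ as well, does not extend to all Cayley--Hamilton traces over such rings.

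Our second theorem concerns discriminant ideals. Set
\[
L_\ell:=\lcm(1,\dots,\ell),\qquad
N_\ell:=\begin{cases}2L_\ell&\text{if $\ell+1$ is a power of $2$},\\ L_\ell&\text{otherwise.}\end{cases}
\]
The sequence $N_\ell$ begins $2,2,12,12,60,60,840$.

\begin{thmB}
Let $\ell\ge1$.
\begin{enumerate}
\item For every Poisson trace order, $D_\ell$ is a Poisson ideal of $C$.
\item For every algebra with trace,
\[
N_\ell\cdot MD_\ell\subseteq D_\ell\subseteq MD_\ell ,
\]
and $N_\ell$ is the least positive integer with this property.
\item The equality $D_\ell=MD_\ell$ holds for all $\kk$-algebras with trace if and only if $N_\ell$ is invertible in $\kk$. For a field, this means that the characteristic is $0$ or greater than $\max(\ell,2)$.
\end{enumerate}
\end{thmB}

Part (1) settles the question of \cite{BY2} over all base rings. Its proof is a short polarization argument, and over fields of characteristic $0$ a statement of this form appears in \cite[Theorem 3.10]{NTY}. The main work lies in parts (2) and (3). In characteristic $0$, the equality $D_\ell=MD_\ell$ can also be derived from the classical fact that the $\ell\times\ell$ minors of a generic symmetric matrix span an irreducible $GL$-module \cite{Ab}, although we have not seen this consequence recorded. In small characteristic the equality fails even for the top discriminant ideal of a Cayley--Hamilton algebra (Example \ref{e:generic}).

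Together, Theorems A and B show that \emph{all discriminant ideals of a Cayley--Hamilton Poisson order over a reduced algebra are Poisson}, with no compatibility assumption.

Our last theorem shows that, along a symplectic core, the whole fiber together with its trace is constant. The result of \cite{BY2} on zero sets says that the rank of its trace form is constant.

\begin{thmC}
Let $\kk$ be an algebraically closed field of characteristic $0$, and let $(R,C,\partial)$ be a Poisson order with $C$ a finitely generated, not necessarily reduced, $\kk$-algebra. Let $\tr:R\to C$ be a trace such that $(R,C,\partial,\tr)$ is a Poisson trace order or $(R,C,\tr)$ is a Cayley--Hamilton algebra. If $\mm,\nn\in\MaxSpec C$ lie in the same symplectic core, then
\[
(R/\mm R,\tr_\mm)\cong(R/\nn R,\tr_\nn)
\]
as $\kk$-algebras with trace.
\end{thmC}

For $\tr=0$ this is an algebraic proof of the Brown--Gordon theorem over any such field.

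\subsection{Organization of the paper and notation}
Section \ref{s2} collects the definitions and proves Theorem B(1). The inclusion in Theorem B(2) is proved in Section \ref{s3}, and its optimality and Theorem B(3) in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems A and C, respectively.
\medskip

\noindent\textbf{Notation:} Algebras are unital $\kk$-algebras, and derivations are $\kk$-linear. The letter $C$ always denotes a central subalgebra of $R$ over which $R$ is a finite module; the finiteness is not used in Sections \ref{s2} and \ref{s3}. We write $\tr_\mm:R/\mm R\to C/\mm$ for the map induced by $\tr$, and $[a,b]$ for an interval of integers.

\section{Poisson properties of discriminant ideals}\label{s2}

In this section we describe generators of $D_\ell$ obtained by polarization and use them to prove Theorem B(1).

\subsection{Definitions}
A \emph{trace} is a $C$-linear map $\tr:R\to C$ with $\tr(rs)=\tr(sr)$ for all $r,s\in R$.

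\begin{definition}[\cite{BG,BY2}]
A \emph{Poisson order} is a triple $(R,C,\partial)$, where $\partial:C\to\Der_\kk(R)$ is a $\kk$-linear map such that each $\partial_c$ preserves $C$ and $\{a,b\}:=\partial_a(b)$ is a Poisson bracket on $C$. It is a \emph{Poisson trace order} with respect to a trace $\tr$ if $\tr\circ\partial_c=\partial_c\circ\tr$ for all $c\in C$.
\end{definition}

\begin{definition}[\cite{P}]
Assume that $d!$ is invertible in $C$. For $a\in R$, let $\chi_a\in C[t]$ be the monic polynomial of degree $d$ whose first $d$ Newton power sums are $\tr(a),\dots,\tr(a^d)$. The triple $(R,C,\tr)$ is a \emph{Cayley--Hamilton algebra of degree $d$} if $\tr(1)=d$ and $\chi_a(a)=0$ for all $a\in R$.
\end{definition}

For $r_i,s_j\in R$ we write
\[
[r_1,\dots,r_\ell\,|\,s_1,\dots,s_\ell]:=\det\big(\tr(r_is_j)\big)_{i,j=1}^\ell .
\]
This expression is $C$-multilinear and alternating in each of the two groups of arguments. The ideal $MD_\ell$ is generated by all of these \emph{minors}, and $D_\ell$ by the \emph{Gram determinants} $[r_1,\dots,r_\ell\,|\,r_1,\dots,r_\ell]$.

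\subsection{Polarized Gram determinants}
A \emph{block} is a single element $(a)$ or a pair $(a,b)$ of elements of $R$. For blocks $\beta_1,\dots,\beta_\ell$, define
\[
P(\beta_1,\dots,\beta_\ell):=\sum\,[c_1,\dots,c_\ell\,|\,c'_1,\dots,c'_\ell].
\]
Here $(c_i,c_i')=(a,a)$ if $\beta_i=(a)$, and $(c_i,c'_i)$ runs over $(a,b)$ and $(b,a)$ if $\beta_i=(a,b)$. The element $P$ does not depend on the order of the blocks. It is a Gram determinant when all blocks are single. The definition and the next lemma apply to any symmetric bilinear form in place of $\tr(rs)$.

\begin{lemma}\label{l:polar}
Every $P(\beta_1,\dots,\beta_\ell)$ lies in $D_\ell$. If $\mathcal B$ spans $R$ over $C$, then $D_\ell$ is generated by those elements $P(\beta_1,\dots,\beta_\ell)$ whose blocks are one- or two-element subsets of $\mathcal B$.
\end{lemma}

\begin{proof}
By multilinearity, for $\gamma_i\in C$ and $a_i\in R$,
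\[
P\big(\dots,(\textstyle\sum_i\gamma_ia_i),\dots\big)=\sum_i\gamma_i^2\,P(\dots,(a_i),\dots)+\sum_{i<j}\gamma_i\gamma_j\,P(\dots,(a_i,a_j),\dots).
\]
Applying this in each position gives the second statement. The case of $a+b$ expresses $P(\dots,(a,b),\dots)$ through elements with fewer pairs, and the first statement follows by induction.
\end{proof}

\subsection{Stability under derivations}
Theorem B(1) is the case $\delta=\partial_c$ of the following result.

\begin{proposition}
If a derivation $\delta$ of $R$ preserves $C$ and commutes with $\tr$, then $\delta(D_\ell)\subseteq D_\ell$ for all $\ell$.
\end{proposition}

\begin{proof}
The Leibniz rule (cf.\ \cite[\S2.2]{BY2}) expresses $\delta[r_1,\dots,r_\ell\,|\,r_1,\dots,r_\ell]$ as the sum of the $2\ell$ minors in which $\delta$ is applied to one argument. Grouping the two terms that involve $\delta r_i$ gives
\[
\delta[r_1,\dots,r_\ell\,|\,r_1,\dots,r_\ell]=\sum_{i=1}^\ell P\big((r_1),\dots,(r_i,\delta r_i),\dots,(r_\ell)\big).
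\]
This lies in $D_\ell$ by Lemma \ref{l:polar}.
\end{proof}

\section{Discriminant ideals vs modified discriminant ideals}\label{s3}

In this section we prove the inclusion in Theorem B(2).

\begin{theorem}\label{t:upper}
For every algebra with trace, $N_\ell\cdot MD_\ell\subseteq D_\ell$.
\end{theorem}

A computation in a Specht lattice gives the constant $L_{\ell+1}$ for any symmetric bilinear form. The multiplication of $R$ is then used to lower it to $N_\ell$.

\subsection{The Specht lattice of shape $(n,n)$}
Fix $n\ge1$. Let $\mathcal S$ be the set of $n$-element subsets of $[1,2n]$, and let $\langle\,,\rangle$ be the standard pairing of functions on $\mathcal S$. For a perfect matching $m$ of $[1,2n]$, define $e_m\in\Z^{\mathcal S}$ as follows. If $m=\{\{c_1,c_1'\},\dots,\{c_n,c'_n\}\}$ and $J=\{c_1,\dots,c_n\}$, we call $J$ a \emph{transversal} of $m$ and set
\[
e_m(J):=\sgn(c_1,\dots,c_n,c'_1,\dots,c'_n),
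\]
the sign of this permutation of $[1,2n]$. For all other $J$, set $e_m(J):=0$. For commuting variables $w_a$ we have
\begin{equation}\label{eq:poly}
\sum_{J\in\mathcal S}e_m(J)\prod_{a\in J}w_a=\pm\prod_{i=1}^n(w_{c_i}-w_{c'_i}).
\end{equation}
Thus the $e_m$ are, up to sign, the polytabloids of shape $(n,n)$, and their $\Z$-span $S$ is the Specht lattice. The standard polytabloids form a basis of $S$ and have distinct leading tabloids with coefficient $1$ \cite[\S8]{J}. Hence
\begin{equation}\label{eq:pure}
\Q S\cap\Z^{\mathcal S}=S .
\end{equation}

For $I\in\mathcal S$, define $\kappa_I\in\Q^{\mathcal S}$ by
\[
\kappa_I(J):=\int_0^1(-u)^j(1-u)^{n-j}\,du=\frac{(-1)^j\,j!\,(n-j)!}{(n+1)!},\qquad j:=|J\setminus I|.
\]
Up to a scalar, this is a classical spherical function of the Johnson scheme. The formula for its denominator in part (2) below is equivalent to an identity of Farhi \cite{F}. For the arithmetic of the bilinear forms on Specht lattices in general, see \cite{KN}.

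\begin{lemma}\label{l:kappa}
For all $I,I'\in\mathcal S$ and all perfect matchings $m$:
\begin{enumerate}
\item $\langle\kappa_I,e_m\rangle=e_m(I)$;
\item $L_{n+1}\kappa_I\in S$, and its coordinates have greatest common divisor $1$;
\item $L_n(\kappa_I-\kappa_{I'})\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_a=1-u$ for $a\in I$ and $w_a=-u$ for $a\notin I$, so that $\kappa_I(J)=\int_0^1\prod_{a\in J}w_a\,du$. The right side of \eqref{eq:poly} is then independent of $u$, and the left side equals $e_m(I)$ at $u=0$. Integration gives (1).

There are $j!\,(n-j)!$ matchings having both $I$ and $J$ as transversals, and each satisfies $e_m(I)e_m(J)=(-1)^j$. Therefore
\[
(n+1)!\,\kappa_I=\sum_me_m(I)\,e_m,
\]
and $\kappa_I\in\Q S$. The polynomials $(-u)^j(1-u)^{n-j}$, $0\le j\le n$, form a $\Z$-basis of the integer polynomials of degree at most $n$. So the coordinates of $\kappa_I$ generate the same additive group as $1,\frac12,\dots,\frac1{n+1}$, namely $L_{n+1}^{-1}\Z$. Now (2) follows from \eqref{eq:pure}.

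All of these polynomials have leading term $(-u)^n$. Hence each coordinate of $\kappa_I-\kappa_{I'}$ is the integral of an integer polynomial of degree less than $n$, and lies in $L_n^{-1}\Z$. This and \eqref{eq:pure} give (3).
\end{proof}

\subsection{Minors as elements of the Specht module}
Fix $z_1,\dots,z_{2n}\in R$. For $I=\{c_1,\dots,c_n\}\in\mathcal S$ with complement $\{c'_1,\dots,c'_n\}$, set
\[
f(I):=\sgn(c_1,\dots,c_n,c_1',\dots,c'_n)\,[z_{c_1},\dots,z_{c_n}\,|\,z_{c'_1},\dots,z_{c'_n}].
\]
This does not depend on the two enumerations. For a perfect matching $m$, let $x_m:=\prod_{\{a,b\}\in m}\tr(z_az_b)$, and let $P_m\in D_n$ be the element $P$ whose blocks are the pairs $(z_a,z_b)$, $\{a,b\}\in m$. The expansion of the determinant and the definition of $P$ give, respectively,
\begin{equation}\label{eq:f}
f=\sum_mx_m\,e_m\qquad\text{and}\qquad\langle e_m,f\rangle=P_m .
\end{equation}

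\begin{proposition}\label{p:form}
For all $I,I'\in\mathcal S$, the elements $L_{n+1}f(I)$ and $L_n(f(I)-f(I'))$ lie in $D_n$.
\end{proposition}

\begin{proof}
By the second formula in \eqref{eq:f}, $\langle v,f\rangle\in D_n$ for all $v\in S$. Take $v=L_{n+1}\kappa_I$ and $v=L_n(\kappa_I-\kappa_{I'})$, which lie in $S$ by Lemma \ref{l:kappa}. By Lemma \ref{l:kappa}(1) and the first formula in \eqref{eq:f}, $\langle v,f\rangle$ equals $L_{n+1}f(I)$ and $L_n(f(I)-f(I'))$, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}
Proposition \ref{p:form} with $n=\ell$ gives $L_{\ell+1}MD_\ell\subseteq D_\ell$. If $\ell+1$ is a power of $2$, then $L_{\ell+1}=N_\ell$ and we are done. Assume that it is not, so that $L_{\ell+1}/L_\ell$ is odd. Define
\[
\omega(z_1,\dots,z_{2\ell}):=L_\ell\,[z_1,\dots,z_\ell\,|\,z_{\ell+1},\dots,z_{2\ell}]+D_\ell\in C/D_\ell .
\]
We must show that $\omega=0$. By Proposition \ref{p:form}, $\omega$ is annihilated by the odd number $L_{\ell+1}/L_\ell$, and it is antisymmetric under \emph{all} permutations of its $2\ell$ arguments. It suffices to prove that $8\omega=0$.

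Write $h\circ z:=hz+zh$. Cyclicity of the trace gives $\tr((h\circ r)s)=\tr(r(h\circ s))$. Set $\omega_i:=\omega(z_1,\dots,h\circ z_i,\dots,z_{2\ell})$. Computing the coefficient of $\varepsilon$ in
\[
\det\big(\tr(z_iz_{\ell+j})+\varepsilon\tr((h\circ z_i)z_{\ell+j})\big)_{i,j=1}^\ell
\]
by rows and by columns, we obtain
\[
\omega_1+\omega_2+\dots+\omega_\ell=\omega_{\ell+1}+\omega_{\ell+2}+\dots+\omega_{2\ell}.
\]
Apply this identity with $z_1$ and $z_{\ell+1}$ interchanged. By antisymmetry, the result is the same identity with $\omega_1$ and $\omega_{\ell+1}$ interchanged. Subtracting the two gives $2\omega_1=2\omega_{\ell+1}$. For $z_1=1$, $h=r$ and $z_{\ell+1}=s$, this reads
\[
4\,\omega(r,z_2,\dots,z_\ell,s,z_{\ell+2},\dots)=2\,\omega(1,z_2,\dots,z_\ell,r\circ s,z_{\ell+2},\dots).
\]
The left side is antisymmetric in $r,s$ and the right side is symmetric. Hence $8\omega=0$. \qed

\section{Optimality of the constant}\label{s4}

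In this section we complete the proof of Theorem B by constructing, for each $\ell$, an algebra for which Theorem \ref{t:upper} is sharp.

\subsection{A generic algebra with trace}\label{ss:generic}
Fix $\ell$ and consider words in the letters $y_1,\dots,y_{2\ell-1}$. Let $C$ be the polynomial ring over $\kk$ with one variable $t_w$ for each word $w$ of length at most $3$ taken up to rotation, including the empty word $1$. Set
\[
R:=C\langle y_1,\dots,y_{2\ell-1}\rangle/(\text{words of length }4),\qquad\tr(w):=t_w .
\]
This is an algebra with trace, free of finite rank over $C$.

\begin{theorem}\label{t:lower}
For this algebra, the following hold.
\begin{enumerate}
\item If $N\in\kk$ and $N\cdot MD_\ell\subseteq D_\ell$, then $N\in L_\ell\kk$. For $\ell=1$, moreover, $N\in2\kk$.
\item If $\kk=\Z$, $\ell+1=2^q$ and $N\cdot MD_\ell\subseteq D_\ell$ for some $N\in\Z$, then $2^q$ divides $N$.
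\end{enumerate}
\end{theorem}

The two parts together show that the constant $N_\ell$ is optimal. Part (1) also gives the ``only if'' direction of Theorem B(3), because $N_\ell$ and $L_\ell$ have the same prime divisors for $\ell\ge2$. The ``if'' direction follows from Theorem \ref{t:upper}.

The ring $C$ is graded by the degree in the variables $t_w$, and multigraded by the number of occurrences of each letter in the subscripts. By Lemma \ref{l:polar}, $D_\ell$ is generated by elements $P$ whose blocks consist of words. These have degree $\ell$ and are multihomogeneous. Let $D^{(j)}$ be the component of $D_\ell$ of degree $\ell$ in which each of $y_1,\dots,y_j$ occurs once and no other letter occurs. It is the $\kk$-span of the generators of this multidegree.

In such a generator, the only possible single block is $(1)$. Since minors are alternating, $P$ vanishes if $1$ occurs in three blocks, or in $(1)$ and another block. For the same reason,
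\[
P\big((1,a),(1,b),\dots\big)=-P\big((1),(a,b),\dots\big).
\]
Counting letters, we obtain the following descriptions.
\begin{itemize}
\item $D^{(2\ell-2)}$ is spanned by elements $P((1),\beta_2,\dots,\beta_\ell)$.
\item $D^{(2\ell-1)}$ is spanned by elements of the two types
\[
\text{(I) }P\big((1,y_a),\beta_2,\dots,\beta_\ell\big),\qquad
\text{(II) }P\big((1),(y_ay_b,y_c),\beta_3,\dots,\beta_\ell\big).
\]
\end{itemize}
Here each $\beta_i$ is a pair of letters, and no letter is repeated.

\subsection{Proof of Theorem \ref{t:lower}(1)}\label{ss:first}
For $\ell=1$, we have $t_{y_1}\in MD_1$, while $D^{(1)}$ is spanned by $P((1,y_1))=2t_{y_1}$. This proves the statement in that case.

Let $\ell\ge2$, and use the notation of Section \ref{s3} with $n=\ell-1$ and $z_a=y_a$. The $x_m$ are distinct monomials of $C$. Fix $I_0\in\mathcal S$ and, by Lemma \ref{l:kappa}(2), write
\[
L_\ell\kappa_{I_0}=\sum_m\lambda_me_m,\qquad\lambda_m\in\Z .
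\]
Let $\lambda:C\to\kk$ be the specialization $t_1\mapsto1$, $t_{y_a}\mapsto0$, followed by the $\kk$-linear map that sends $x_m$ to $\lambda_m$ and all other monomials to $0$.

The specialization sends the spanning elements of $D^{(2\ell-2)}$ to the elements $P_m$. By \eqref{eq:f} and Lemma \ref{l:kappa}(1),
\[
\lambda(P_m)=\langle e_m,L_\ell\kappa_{I_0}\rangle=L_\ell\,e_m(I_0).
\]
Thus $\lambda(D^{(2\ell-2)})\subseteq L_\ell\kk$.

On the other hand, for $I\in\mathcal S$ consider the minor with arguments $1$ and $y_a$ $(a\in I)$ on the left, and $1$ and $y_a$ $(a\in[1,2n]\setminus I)$ on the right. It specializes to $\pm f(I)$, so $\lambda$ sends it to $\pm L_\ell\kappa_{I_0}(I)$. These integers have greatest common divisor $1$ by Lemma \ref{l:kappa}(2). Since $N$ times each of these minors lies in $D^{(2\ell-2)}$, we get $N\in L_\ell\kk$. \qed

\subsection{Proof of Theorem \ref{t:lower}(2)}
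We specialize $C$ to a Grassmann algebra. The construction was suggested by the special $2$-adic behavior of permanents of $\pm1$ matrices of order $2^q-1$, see \cite{KS}.

Let $\Lambda$ be the exterior algebra over $\Z$ on $\theta_0,\dots,\theta_{2\ell-1}$, and let $\Lambda_0$ be its even part, which is commutative. Let $X$ be the symmetric matrix over $\Lambda_0$ with
\[
X_{ab}=X_{ba}=\theta_a\theta_b\qquad(0\le a\le b\le2\ell-1).
\]

\begin{lemma}\label{l:grass}
Every $j\times j$ Gram determinant of the bilinear form with matrix $X$ lies in $2^j\Lambda_0$. Hence so does every element $P(\beta_1,\dots,\beta_j)$ for this form.
\end{lemma}

\begin{proof}
Let $\theta$ be the column vector with entries $\theta_a$. Then $X+\theta\theta^T=2U$, where $U$ is the strictly upper triangular part of $X$. A Gram matrix has the form $G=\Gamma^TX\Gamma$ with $\Gamma$ a matrix over $\Lambda_0$. The vector $\phi:=\Gamma^T\theta$ has odd entries, and
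\[
G+\phi\phi^T=2\,\Gamma^TU\Gamma .
\]
So it suffices to prove that $\det(G+\phi\phi^T)=\det G$.

Let $z$ be an indeterminate. The matrix $H:=G+z\,\mathrm{Id}$ is symmetric, and it is invertible over $\Lambda_0\otimes\Q(z)$ because the entries of $G$ are nilpotent. The entries of $\phi$ anticommute, so $\phi^TH^{-1}\phi=0$. Therefore the matrix $M:=H^{-1}\phi\phi^T$ has trace $0$ and square $0$. Newton's identities give $\det(\mathrm{Id}+M)=1$, that is, $\det(H+\phi\phi^T)=\det H$. This is an identity of polynomials in $z$, and we set $z=0$. The last statement follows from Lemma \ref{l:polar}.
\end{proof}

Define a ring homomorphism $\psi:C\to\Lambda_0$ by
\[
t_1\mapsto1,\qquad t_{y_a}\mapsto X_{0a},\qquad t_{y_ay_b}\mapsto X_{ab},\qquad t_{y_ay_by_c}\mapsto\theta_0\theta_a\theta_b\theta_c .
\]
The last expression is invariant under rotation of $a,b,c$, as required. We claim that
\begin{equation}\label{eq:div}
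\psi(D^{(2\ell-1)})\subseteq2^\ell\Lambda_0 .
\end{equation}

In each term of a generator of type (I), the argument $1$ occurs on one side only. So the image of this generator is an element $P$ with $\ell$ blocks for the form $X$, in which $1$ is replaced by the basis vector with index $0$. It lies in $2^\ell\Lambda_0$ by Lemma \ref{l:grass}.

For type (II), set $B(r,s):=\psi\big(\tr(rs)-\tr(r)\tr(s)\big)$. Since $\psi(t_1)=1$, row reduction gives
\[
\psi\big([1,r_2,\dots,r_\ell\,|\,1,s_2,\dots,s_\ell]\big)=\det\big(B(r_i,s_j)\big)_{i,j=2}^\ell .
\]
Using $\theta_0^2=0$, we find $B(y_c,y_e)=X_{ce}$ and
\[
B(y_ay_b,y_e)=\eta\,X_{0e},\qquad\text{where }\ \eta:=\theta_a\theta_b-X_{ab}\in\{0,\,2\theta_a\theta_b\}.
\]
In each term of the generator, $y_ay_b$ occurs on one side only. So the image of the generator is $\eta$ times an element $P$ with $\ell-1$ blocks for the form $X$. It lies in $2\cdot2^{\ell-1}\Lambda_0$, which proves \eqref{eq:div}.

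Finally,
\[
\psi\big([1,y_1,\dots,y_{\ell-1}\,|\,y_\ell,\dots,y_{2\ell-1}]\big)=\det(\theta_a\theta_b)_{0\le a<\ell\le b<2\ell}=\pm\,\ell!\;\theta_0\theta_1\cdots\theta_{2\ell-1}.
\]
The product of $N$ and this minor lies in $D^{(2\ell-1)}$, so $2^\ell$ divides $N\cdot\ell!$. For $\ell=2^q-1$, the exponent of $2$ in $\ell!$ is $\ell-q$. Hence $2^q$ divides $N$. \qed

\subsection{A Cayley--Hamilton example}
The difference between the two ideals is not confined to artificial traces.

\begin{example}\label{e:generic}
Let $\kk$ be a field of characteristic $p$, and let $2\le d<p\le\ell\le d^2$. Put $n=\ell-1$, and let $y_1,\dots,y_{2n}$ be generic traceless $d\times d$ matrices. Let $C$ be generated by the traces of the words in the $y_a$, and let $R$ be generated by $C$ and the $y_a$. This is a Cayley--Hamilton algebra of degree $d$ over a domain. We claim that $D_\ell\ne MD_\ell$.

Grade $C$ by the degree in the $y_a$. The argument of \S\ref{ss:generic} shows that every nonzero generator $P$ of $D_\ell$ has degree at least $2n$, and that the part of $D_\ell$ which is linear in each $y_a$ is spanned by the elements $P((1),\beta_2,\dots,\beta_\ell)=d\,P_m$.

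The $x_m$ are linearly independent. Indeed, since $n\le d^2-1$, we can specialize both matrices in the $i$-th pair of $m$ to the $i$-th vector of an orthogonal basis of $\mathfrak{sl}_d$. Then $x_m\ne0$ and all other $x_{m'}$ vanish.

So the functional $x_m\mapsto\lambda_m$ of \S\ref{ss:first} is well defined on their span. It kills every $P_m$ because $p$ divides $L_\ell$, but it does not kill all of the elements $d\,f(I)\in MD_\ell$. This proves the claim. For instance, for $2\times2$ matrices in characteristic $3$, the top discriminant ideal $D_4$ differs from $MD_4$.
\end{example}

\section{Compatibility properties of Cayley--Hamilton traces}\label{s5}

In this section we determine when a combination of characters commutes with a derivation, deduce Theorem A, and show that its hypotheses are needed.

\subsection{A criterion for compatibility}
Assume that $C$ is reduced. For a minimal prime $\pp$ of $C$, the localization $K:=C_\pp$ is a field. Let $K^s\subseteq\Kb$ be its separable and algebraic closures. The ring $C$ embeds in the product of the fields $C_\pp$. A derivation of $R$ that preserves $C$ extends uniquely to $K$, to $K^s$ and to $R\otimes_CK^s$, and we denote the extensions by the same letter.

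\begin{definition}\label{d:gen}
A trace $\tr:R\to C$ is \emph{generically semisimple} if, for every minimal prime $\pp$, its extension to $R\otimes_C\Kb$ vanishes on the Jacobson radical. Equivalently, this extension has the form
\[
\sum_Vs_V\tr_V,\qquad s_V\in\Kb,
\]
where $V$ runs over the irreducible $R\otimes_C\Kb$-modules and $\tr_V$ is the character of $V$. The trace is \emph{generically a character} if, moreover, all $s_V$ lie in the image of $\Z$.
\end{definition}

This is the analog at generic points of the notion of an almost representation theoretic trace \cite{BY1}. Denote the radical of the trace form by
\[
\Rad(\tr):=\{r\in R\mid\tr(rR)=0\}.
\]
It is an ideal of $R$.

\begin{theorem}\label{t:crit}
Let $C$ be reduced and let $\tr$ be generically semisimple. Then all $s_V$ lie in $K^s$. A derivation $\delta$ of $R$ that preserves $C$ commutes with $\tr$ if and only if
\begin{enumerate}
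\item[(a)] $\delta(\Rad(\tr))\subseteq\Rad(\tr)$, and
\item[(b)] $\delta(s_V)=0$ for all $\pp$ and $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\pp$, set $A:=R\otimes_CK^s$, and let $\NN$ be the radical of the trace form of $A$. The ideal $\Rad(\tr)$ is the kernel of a $C$-linear map from $R$ to a finite free module, and $K^s$ is flat over $C$. Hence $\NN=\Rad(\tr)\otimes_CK^s$. We have
\[
(A/\NN)\otimes_{K^s}\Kb\cong\prod_{s_V\ne0}\End_{\Kb}(V).
\]
Thus $A/\NN$ is a separable algebra over a separably closed field. It is therefore a product of matrix algebras over $K^s$, one for each $V$ with $s_V\ne0$. A rank one idempotent $e$ in the factor indexed by $V$ has $\tr(e)=s_V$, so $s_V\in K^s$.

Condition (a) is necessary, because if $\delta$ commutes with $\tr$, then
\[
\tr(\delta(r)s)=\delta(\tr(rs))-\tr(r\delta(s)).
\]
Assume from now on that (a) holds. The map
\[
\Theta:=\tr\circ\delta-\delta\circ\tr
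\]
is $C$-linear on $R$ and $K^s$-linear on $A$. It vanishes on $R$ if and only if it vanishes on $A$ for every $\pp$. By (a), both $\delta$ and $\Theta$ descend to $A/\NN$.

For an idempotent $e$, the identity $\delta(e)=e\delta(e)+\delta(e)e$ gives $e\delta(e)e=0$, and so $\tr(\delta(e))=2\tr(e\delta(e)e)=0$. Hence
\[
\Theta(e)=-\delta(s_V)
\]
for every rank one idempotent $e$ in the factor indexed by $V$. A matrix algebra is spanned by the rank one idempotents $E_{ii}$ and $E_{ii}+E_{ij}$, $i\ne j$. Therefore $\Theta=0$ if and only if (b) holds.
\end{proof}

Condition (a) is often automatic. The next proof is a version of the classical argument that derivations preserve the radical in characteristic $0$.

\begin{proposition}\label{p:rad}
In the setting of Theorem \ref{t:crit}, assume that for each $\pp$ there is an integer $\nu\ge1$ such that $\nu!\ne0$ in $K$ and $x^\nu=0$ for all $x$ in the Jacobson radical $J$ of $R_\pp$. Then {\rm(a)} holds for every $\delta$.
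\end{proposition}

\begin{proof}
For $x\in J$, the Leibniz rule gives
\[
0=\delta^\nu(x^\nu)\equiv\nu!\,\delta(x)^\nu\pmod J .
\]
So $(J+\delta(J))/J$ is a nil ideal of the semisimple algebra $R_\pp/J$, and $\delta(J)\subseteq J$.

Let $\NN_\pp$ be the radical of the trace form of $R_\pp$. It contains $J$, because $\tr$ is generically semisimple. Ideals of $R_\pp/J$ are idempotent, so $\NN_\pp=\NN_\pp^2+J$. Hence $\delta(\NN_\pp)\subseteq\NN_\pp$. Since $C$ is reduced, $\Rad(\tr)$ is the intersection of the preimages of the $\NN_\pp$ in $R$, and (a) follows.
\end{proof}

\subsection{Proof of Theorem A}
We use the following standard facts, see \cite{P} for characteristic $0$.

\begin{lemma}\label{l:CH}
Let $(R,C,\tr)$ be a Cayley--Hamilton algebra of degree $d$, and let $x\in R\otimes_C\Kb$. If $x$ is nilpotent, then $\tr(x)=0$ and $x^d=0$. If $x$ is idempotent, then $\tr(x)$ lies in the image of $\Z$.
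\end{lemma}

\begin{proof}
The identity $\chi_a(a)=0$ is homogeneous of degree $d$, and $d!$ is invertible. So it is equivalent to its multilinearization, and it holds in $R\otimes_C\Kb$. Let $\mu_1,\dots,\mu_d$ be the roots of $\chi_x$. Then $\tr(x^j)=\sum_i\mu_i^j$ for $0\le j\le d$, and hence for all $j$, since both sides satisfy the same linear recurrence. Thus $\tr(g(x))=\sum_ig(\mu_i)$ for every polynomial $g$.

Suppose that $g(x)=0$, and let $\mu$ be a root of $\chi_x$ of multiplicity $k$. Choose a polynomial $h$ that equals $1$ at $\mu$ and vanishes at the other roots. Then $0=\tr(g(x)h(x))=k\,g(\mu)$, and $g(\mu)=0$ because $1\le k\le d$. So all $\mu_i$ vanish if $x$ is nilpotent, and all lie in $\{0,1\}$ if $x$ is idempotent.
\end{proof}

Let $\delta$ be any derivation of $R$ that preserves $C$. We verify the conditions of Theorem \ref{t:crit}.

In case (1), Lemma \ref{l:CH} shows that $\tr$ is generically semisimple. Each $s_V$ is the trace of an idempotent lifting a rank one idempotent of $\End_{\Kb}(V)$, so $\tr$ is generically a character. Thus (b) holds in both cases of the theorem.

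Condition (a) follows from Proposition \ref{p:rad}. In case (1), take $\nu=d$, by Lemma \ref{l:CH}. If $R$ is semiprime, then so is $R_\pp$, and we take $\nu=1$. If $C$ has no $\Z$-torsion, then $K$ has characteristic $0$, and we take $\nu$ with $J^\nu=0$. \qed
\medskip

We also obtain a base change theorem. Unlike \cite[Theorem B]{BY2}, which is the case where $\tau$ is the trace of an extension of fraction fields, it does not require $C$ to be a domain or $C'$ to be normal.

\begin{corollary}
Let $(R,C,\partial,\tr)$ be a Poisson trace order, and let $C'$ be a reduced Poisson subalgebra of $C$ over which $C$ is finite. If $\tau:C\to C'$ is a trace such that $(C,C',\tau)$ satisfies condition {\rm(1)} or {\rm(2)} of Theorem A, then $(R,C',\partial|_{C'},\tau\circ\tr)$ is a Poisson trace order.
\end{corollary}

\begin{proof}
For $c\in C'$, the derivation $\partial_c$ commutes with $\tr$ by hypothesis. It commutes with $\tau$ by Theorem A applied to the Poisson order $(C,C')$.
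\end{proof}

\subsection{Necessity of the hypotheses}
A $C$-linear derivation $\delta$ of $R$ defines a Poisson order with zero bracket, by $\partial_c:=c\delta$. The first two examples are of this kind.

\begin{example}\label{e:nonred}
Let $d\ge2$, and let $C$ be any nonreduced ring in which $d!$ is invertible. Choose $\epsilon\ne0$ with $\epsilon^2=0$, and set
\[
R:=C[x]/(x^2,\epsilon x),\qquad\tr(c+c'x):=dc+c'\epsilon .
\]
For $a=c+c'x$ we have $\tr(a^j)=(d-1)c^j+(c+c'\epsilon)^j$. Hence
\[
\chi_a(a)=(c'x)^{d-1}(c'x-c'\epsilon)=0,
\]
and $R$ is a Cayley--Hamilton algebra of degree $d$. The $C$-linear derivation with $\delta(x)=x$ satisfies $\tr(\delta(x))=\epsilon\ne0=\delta(\tr(x))$.
\end{example}

\begin{example}
Let $C=\kk$ be a field of characteristic $p$, let $R=\kk[x]/(x^p)$, and let $\tr$ be the character of the unique irreducible module. For $\delta=d/dx$ we have $\tr(\delta(x))=1$ and $\delta(\tr(x))=0$. So the assumption that $R$ is semiprime or $C$ is torsion free cannot be removed from Theorem A(2).
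\end{example}

\begin{example}
Over a nonreduced ring, the discriminant ideals of a Cayley--Hamilton Poisson order need not be Poisson. Let
\[
C=\Q[u,v,y]/(y^3),\qquad R=C[x]/(x^2),
\]
where $\{u,v\}=1$ and $x,y$ are Poisson central. Put $\partial_c=\{c,-\}$ and $\tr(c+c'x)=4c+c'uy$. With $d=4$ and $\eta=c'uy$, we have $\chi_{c'x}(t)=t^4-\eta t^3+\frac12\eta^2t^2$ and $\chi_{c+c'x}(t)=\chi_{c'x}(t-c)$. So $R$ is a Cayley--Hamilton algebra of degree $4$. The ideal $D_2=MD_2=(u^2y^2)$ does not contain $\{v,u^2y^2\}=-2uy^2$.
\end{example}

\section{Fibers along symplectic cores}\label{s6}

In this section we prove Theorem C. The field $\kk$ is algebraically closed of characteristic $0$, and $C$ is a finitely generated $\kk$-algebra.

\subsection{Trace preserving isomorphisms of fibers}
Two maximal ideals of a Poisson algebra lie in the same \emph{symplectic core} if the largest Poisson ideals contained in them coincide \cite{BG}. Theorem C will follow from a statement about arbitrary derivations. Its proof replaces Hamiltonian flows by a formal Taylor expansion, a familiar device in differential algebra, see e.g.\ \cite{U}.

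\begin{theorem}\label{t:fibers}
Let $\delta_1,\dots,\delta_s$ be derivations of $R$ that preserve $C$ and commute with $\tr$. For $\mm\in\MaxSpec C$, let $\PP(\mm)$ be the largest ideal of $C$ that is contained in $\mm$ and stable under all $\delta_i$. If $\PP(\mm)=\PP(\nn)$, then $(R/\mm R,\tr_\mm)\cong(R/\nn R,\tr_\nn)$.
\end{theorem}

\begin{proof}
Let $W$ be the set of words in $1,\dots,s$, and for $w\in W$ let $\delta_w$ be the corresponding composition of derivations. Let $E$ be the algebra of all functions $W\to\kk$ with the shuffle product
\[
(gh)(w):=\sum_Yg(w_Y)\,h(w_{Y^c}),
\]
where $Y$ runs over the sets of positions in $w$ and $w_Y$ is the corresponding subword. This is a commutative local ring. Its maximal ideal $\mm_E$ consists of the functions that vanish on the empty word. For the separated filtration by word length, its associated graded algebra is the shuffle algebra, which is a polynomial ring in characteristic $0$ \cite{Ra}. Hence $E$ is a domain.

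Put $F:=R/\mm R$. Since $F$ is finite dimensional, $E\otimes_\kk F$ is the space of all functions $W\to F$. By the Leibniz rule, the formulas
\[
T_0(c)(w):=\delta_w(c)+\mm,\qquad T(r)(w):=\delta_w(r)+\mm R
\]
define algebra homomorphisms $T_0:C\to E$ and $T:R\to E\otimes_\kk F$, with $T(c)=T_0(c)\otimes1$. We have $\ker T_0=\PP(\mm)$. Since the $\delta_i$ commute with $\tr$, we also have
\[
(\mathrm{id}\otimes\tr_\mm)\circ T=T_0\circ\tr .
\]
Regarding $E$ as a $C$-algebra through $T_0$, we obtain a trace preserving homomorphism of $E$-algebras
\[
\Phi:E\otimes_CR\longrightarrow E\otimes_\kk F
\]
whose reduction modulo $\mm_E$ is the identity of $F$. By Nakayama's lemma, $\Phi$ is surjective and its source is generated by $\dim F$ elements. Its target is free of rank $\dim F$, so $\Phi$ is an isomorphism.

The ideal $\PP(\mm)=\PP(\nn)$ is prime. Let $L$ be the fraction field of $C/\PP(\mm)$. The constructions for $\mm$ and $\nn$ make the fraction field of $E$ an extension of $L$ in two ways. Choose a field $\Omega$ containing both extensions over $L$. Then
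\[
\Omega\otimes_\kk R/\mm R\cong\Omega\otimes_CR\cong\Omega\otimes_\kk R/\nn R
\]
as $\Omega$-algebras with trace. The trace preserving isomorphisms from $R/\mm R$ to $R/\nn R$ form a $\kk$-scheme of finite type. It has an $\Omega$-point, so it has a $\kk$-point by the Nullstellensatz.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $c_1,\dots,c_s$ generate $C$, and put $\delta_i:=\partial_{c_i}$. An ideal of $C$ is Poisson if and only if it is stable under all $\delta_i$. For a Poisson trace order, Theorem \ref{t:fibers} applies directly.

Now let $(R,C,\tr)$ be a Cayley--Hamilton algebra of degree $d$, and let $\mathfrak a$ be the nilradical of $C$. In characteristic $0$, $\mathfrak a$ is stable under all derivations of $C$. Applying $d^{-1}\tr$ shows that $C\cap\mathfrak aR=\mathfrak a$. So $R/\mathfrak aR$ is a Cayley--Hamilton algebra over $C/\mathfrak a$ with the same fibers as $R$, and the $\delta_i$ descend to it. There they commute with the trace, by the proof of Theorem A. Since $\mathfrak a\subseteq\PP(\mm)=\PP(\nn)$, Theorem \ref{t:fibers} applies to the quotient.
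\end{proof}

\subsection{Applications}
For a Cayley--Hamilton algebra of degree $d$, Procesi's theory \cite{P} attaches to each $\mm\in\MaxSpec C$ a semisimple $R/\mm R$-module $V_\mm$ of dimension $d$ with character $\tr_\mm$. A semisimple module in characteristic $0$ is determined by its character. Theorem C therefore gives the following.

\begin{corollary}
For a Cayley--Hamilton Poisson order as in Theorem C, the isomorphism class of the pair $(R/\mm R,V_\mm)$ is constant on each symplectic core. In particular, so are the multiplicities of the irreducible constituents of $V_\mm$.
\end{corollary}

Sections 5 and 6 of \cite{BY2} construct Poisson trace orders from quantum groups at roots of unity, Sklyanin algebras, symplectic reflection algebras, doubles of pre-Nichols algebras and quantum cluster algebras. All of them are defined in characteristic $0$. By Theorem B, in each case and for every $\ell$, the ideal $D_\ell$ is Poisson and equals $MD_\ell$.

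\end{document}
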